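\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\emph{\roman*})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ddt}{\tfrac{d}{dt}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
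\DeclareMathOperator{\gph}{gph}

\title{Exact Convergence of Anti-Windup Approximations\\ of Oblique Projected Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A saturated integrator with anti-windup feedback approximates a projected dynamical system (PDS). Outside special cases, it has been known to inherit the stability of the PDS only up to an error that vanishes as the gain tends to infinity. We prove two equivalences that remove this error at finite gain. First, for prox-regular domains and Lipschitz vector fields and metrics, a compact set of equilibria of the PDS is exponentially stable if and only if its anti-windup counterpart is exponentially stable, uniformly for all large gains. The loss in rate and in region of attraction is arbitrarily small, and neither monotonicity nor strict complementarity is needed. Second, for merely monotone dynamics on a convex set in the Euclidean metric, the anti-windup loop converges for every gain if and only if the PDS converges. Counterexamples delimit both statements. As a consequence, every exponentially stable PDS can be implemented without steady-state error by a saturated low-gain PI controller around an exponentially stable nonlinear plant. We also prove that, for quadratic programs, the worst-case asymptotic rate of the anti-windup gradient scheme does not depend on the gain.
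\end{abstract}

\section{Introduction}

Feedback-based optimization steers a plant to the solution of a constrained optimization problem by running an algorithm in the loop~\cite{survey}. These algorithms are commonly designed and analyzed as projected dynamical systems (PDS)
\begin{equation}\label{eq:pds}
  \dot x=\Pi^G_{\cZ}[f](x),\qquad x\in\cZ,
\end{equation}
in which a vector field $f$ is projected, in a metric $G$, onto the tangent cone of a set $\cZ$. An actuator does something different. It clips a commanded input $z$ to $P_\cZ(z)$, and the controller may not even know $\cZ$. Hauswirth, D\"orfler, and Teel~\cite{HDT} showed that feeding back the clipping error,
\begin{equation}\label{eq:awa}
  \dot z=f(x)-\tfrac1K G(x)^{-1}(z-x),\qquad x=P_\cZ(z),
\end{equation}
recovers \eqref{eq:pds} as the gain $1/K$ tends to infinity. They call \eqref{eq:awa} an \emph{anti-windup approximation} (AWA). Its right-hand side is a preconditioned normal map in the sense of Robinson~\cite{Robinson}. In particular, whenever \eqref{eq:awa} is at rest, the saturated input $x$ is an equilibrium of \eqref{eq:pds}. The basic question is therefore whether convergence of the PDS implies convergence of the loop that is actually implemented, with a finite gain.

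The general answer in~\cite{HDT} is practical stability, that is, convergence to a neighborhood that shrinks as $K\to0^+$. Exact convergence is proved there for $G\equiv\bI$, convex $\cZ$, strongly monotone $-f$, and small $K$. It was subsequently proved for gradient fields with $G\equiv\bI$~\cite{HDT2}. For boxes and affine $f$, the Euclidean AWA is a Hopfield network, to which diagonal stability criteria apply~\cite{FortiTesi}. Related work also relies on special structure. Projected integrators in closed loop have been analyzed for plants that have a monotone steady-state map~\cite{SimpsonPorco,LorenzettiWeiss}, are passive~\cite{Vanspranghe}, or preserve an order~\cite{Bianchi}. Barrier-function approximations of PDS are studied in~\cite{Allibhoy,Delimpaltadakis}, but they require knowledge of $\cZ$. To our knowledge, there has been no counterpart for \eqref{eq:awa} of the classical theorem that exponential stability survives a singular perturbation~\cite[Thm.~11.4]{Khalil}. That theorem does not apply here, since the reduced system \eqref{eq:pds} is typically discontinuous at the equilibrium and the fast directions change with the active constraints.

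In this paper we supply such a theorem, together with a second equivalence that holds for all gains:
\begin{enumerate}
\item Exponential stability of the PDS is equivalent to uniform exponential stability of the AWA for small $K$, with the same supremal rate (Theorem~\ref{thm:exp}). The set may be non-convex, the metric may vary, and the equilibria need not be isolated. The result is semiglobal. For convex sets and constant metrics it is global, with a gain threshold that depends on $\cZ$ only through the decay constants of the PDS.
\item If $\cZ$ is convex, $G\equiv\bI$, and $-f$ is merely monotone, then the AWA converges for every $K>0$ if and only if the PDS converges (Theorem~\ref{thm:mono}).
\item For quadratic programs, the worst-case asymptotic rate of the saturated input equals that of the projected gradient flow for every $K$ (Theorem~\ref{thm:rate}).
\item Exact exponential convergence persists with proportional action and a dynamic nonlinear plant, whatever the relative speed of the plant and the anti-windup loop (Theorem~\ref{thm:loop}).
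\end{enumerate}
These results answer the three questions raised at the end of~\cite{HDT}, which concern proportional action, strong monotonicity, and the gain independence of observed rates.

Two ideas drive the proofs. The first is that the saturated input solves the PDS with a disturbance whose energy is a small fraction of the energy of its own velocity. This \emph{relative} error permits a small-gain argument, which the absolute error bound of~\cite{HDT} does not. The second is that, in the monotone case, a persistent oscillation of the AWA becomes a solution of the PDS when it is shrunk towards its mean.

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:tech} proves the relative error bound and the accompanying estimates. The two equivalences are established in Sections~\ref{sec:exp} and~\ref{sec:mono}. Section~\ref{sec:appl} treats PI loops, non-convex gradient and Newton schemes, and saddle flows. Section~\ref{sec:conc} lists what remains open.

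\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, $\bB$ for the closed unit ball, and $\bI$ for the identity matrix. The distance to a set $\cZ$ is $d_\cZ$, and the Euclidean projection onto it is $P_\cZ$. For a signal $w$ on an interval $I$ and $\rho\ge0$, let
\[
  \|w\|_{\rho,I}^2:=\int_I e^{2\rho t}|w(t)|^2\,dt,\qquad
  \|w\|_I:=\|w\|_{0,I},\qquad \|w\|_\rho:=\|w\|_{\rho,[0,\infty)} .
\]
Solutions are locally absolutely continuous, and relations involving their derivatives hold almost everywhere. A solution is \emph{complete} if it is defined on $[0,\infty)$. To say that a solution converges includes that it is complete.

\subsection{Variational Geometry}
Throughout, $\cZ\subset\R^n$ is non-empty, closed, and Clarke regular, with tangent cone $T_x\cZ$ and normal cone $N_x\cZ$. It is also \emph{$\alpha$-prox-regular}:
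\begin{equation}\label{eq:prox}
  \ip{\lambda}{x'-x}\le\alpha|\lambda|\,|x'-x|^2\qquad\text{for all }x,x'\in\cZ,\ \lambda\in N_x\cZ .
\end{equation}
We take $\alpha\ge1$ without loss of generality. Adding two such inequalities gives
\begin{equation}\label{eq:hypo}
  \ip{\lambda-\lambda'}{x-x'}\ge-\alpha(|\lambda|+|\lambda'|)|x-x'|^2\qquad\text{for }\lambda\in N_x\cZ,\ \lambda'\in N_{x'}\cZ .
\end{equation}
If $d_\cZ(z)<\frac1{2\alpha}$, then $P_\cZ(z)$ is the unique $x\in\cZ$ with $z-x\in N_x\cZ$ and $|z-x|<\frac1{2\alpha}$ \cite[Thm.~2.2, Prop.~2.3]{Adly}. By \eqref{eq:hypo}, $P_\cZ$ is $2$-Lipschitz on the tube
\[
  \cT:=\{z\mid d_\cZ(z)<\tfrac1{4\alpha}\}.
\]
For convex $\cZ$, the map $P_\cZ$ is $1$-Lipschitz on all of $\R^n$. Finally, an absolutely continuous curve $x$ in $\cZ$ satisfies $\pm\dot x\in T_x\cZ$, and hence
\begin{equation}\label{eq:orth}
  \ip{\lambda}{\dot x}=0\qquad\text{for all }\lambda\in N_x\cZ .
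\end{equation}

\subsection{Oblique Projected Dynamical Systems}
We assume throughout that $f:\cZ\to\R^n$ and the metric $G$ are locally Lipschitz, where $G(x)$ is symmetric positive definite for $x\in\cZ$. The vector $\Pi^G_\cZ[f](x)$ is the point of $T_x\cZ$ nearest to $f(x)$ in the norm defined by $G(x)$. By~\cite{HBD} (see also~\cite[\S2]{HDT}), the PDS \eqref{eq:pds} has a unique maximal solution from every point of $\cZ$, and its solutions are exactly those of
\[
  \dot x=f(x)-G(x)^{-1}\lambda,\qquad\lambda\in N_x\cZ .
\]
Bounded maximal solutions are complete. With $F(x):=G(x)f(x)$, a point $a\in\cZ$ is an equilibrium if and only if $F(a)\in N_a\cZ$.

\section{Problem Formulation \& Technical Results}\label{sec:tech}

We treat the PDS and the AWA as one family, and we include a locally square integrable input $w$. For $K\ge0$ consider
\begin{equation}\label{eq:sys}
  \Sigma_K:\qquad \dot z=f(x)-G(x)^{-1}\lambda+w,\qquad z=x+K\lambda,\quad x=P_\cZ(z),\quad\lambda\in N_x\cZ .
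\end{equation}
For $w=0$ this is the PDS if $K=0$ and the AWA if $K>0$. Solutions take values in $\cT$, except in statements that assume $\cZ$ convex, where they range over $\R^n$. For $K>0$, the system $\Sigma_K$ is an ODE that is locally Lipschitz in $z$. Its equilibria for $w=0$ are those points
\[
  a_K:=a+KF(a)
\]
for which $a$ is an equilibrium of the PDS and $K|F(a)|<\frac1{4\alpha}$. The last condition is dropped for convex $\cZ$. Along a solution we write
\[
  \eta:=z-x=K\lambda,\qquad v:=f(x)-G(x)^{-1}\lambda=\dot z-w .
\]
Note that $|\dot x|\le2|\dot z|$. The estimates of this section use the following local setting.

\begin{assumption}\label{ass}
The set $\cD\subset\cZ$ is compact, and $L\ge\alpha$ bounds the norms and the Lipschitz constants of $f$, $G$, and $G^{-1}$ on $\cD$. Further, $0\le K<1/(4L^3)$, and $z:[0,T]\to\cT$ is a solution of $\Sigma_K$ with $x(t)\in\cD$ for all $t$.
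\end{assumption}

Under this assumption, $c$ denotes positive constants that depend only on $L$, and $c_T$ denotes constants that depend also on an upper bound for $T$. Their values may change from line to line, but they never depend on $K$.

\subsection{A Priori Bounds}

\begin{lemma}\label{lem:bound}
Under Assumption~\ref{ass},
\[
  |\eta(t)|\le|\eta(0)|+c\big(K+\sqrt K\,\|w\|_{[0,T]}\big)\qquad\text{and}\qquad
  \int_0^T|\lambda|\,dt\le c_T\big(1+\|w\|_{[0,T]}\big).
\]
If $K=0$, then $|\lambda|+|\dot x|\le c(1+|w|)$.
\end{lemma}

\begin{proof}
Where $\lambda\ne0$, \eqref{eq:orth} gives $\ddt|\eta|=\ip{\lambda}{\dot z}/|\lambda|$. (For $K=0$ both sides vanish.) Where $\lambda=0$, the function $|\eta|$ is minimal, so its derivative is zero. In either case
\[
  \ddt|\eta|+|\lambda|/L\le L+|w| .
\]
This gives the claim for $K=0$ and, after integration, the bound on $\int|\lambda|$. For $K>0$, the bound on $|\eta|$ follows from $|\lambda|=|\eta|/K$, variation of constants, and Cauchy--Schwarz.
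\end{proof}

\begin{lemma}\label{lem:comp}
Let Assumption~\ref{ass} hold with $K=0$ and $\|w\|_{[0,T]}\le1$, and let $y:[0,T]\to\cD$ solve the PDS. Then
$|x(t)-y(t)|\le c_T\big(|x(0)-y(0)|+\|w\|_{[0,T]}\big)$.
\end{lemma}

\begin{proof}
Let $\nu\in N_y\cZ$ be the multiplier of $y$, and let $V:=\frac12\ip{x-y}{G(y)(x-y)}$. We have
\[
  G(y)(\dot x-\dot y)=(G(y)-G(x))\dot x+F(x)-F(y)-(\lambda-\nu)+G(x)w .
\]
By Lemma~\ref{lem:bound}, each of $|\lambda|,|\nu|,|\dot x|,|\dot y|$ is at most $c(1+|w|)$. Using \eqref{eq:hypo} we obtain $\dot V\le c(1+|w|)V+|w|^2$, and Gronwall's inequality applies.
\end{proof}

When $F(a)\ne0$, the velocity of the PDS need not be small near an equilibrium $a$. The next lemma shows that it is nevertheless small in mean square after any positive time, uniformly in $K$. The argument adapts Br\'ezis' smoothing estimate for subdifferential flows~\cite[Ch.~III]{Brezis}.

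\begin{lemma}\label{lem:smooth}
Let Assumption~\ref{ass} hold with $\|w\|_{[0,T]}\le1$, and let $a\in\cD$ be an equilibrium of the PDS. Then
\[
  \max_{[0,T]}|z-a_K|^2+\int_0^T t\,|\dot z|^2\,dt\le c_T\big(|z(0)-a_K|^2+\|w\|^2_{[0,T]}\big).
\]
\end{lemma}

\begin{proof}
Put $\mu:=\lambda-F(a)$ and $u:=z-a_K=x-a+K\mu$. Since $K|F(a)|\le KL^2<\frac1{4\alpha}$, we have $a_K\in\cT$ and $P_\cZ(a_K)=a$. Hence $|x-a|\le2|u|$. The dynamics read
\[
  G(x)\dot z=b-\mu,\qquad b:=F(x)-F(a)+G(x)w,\qquad |b|\le c(|u|+|w|).
\]
Define $\psi:=\ip{F(a)}{a-x}+\frac K2|\mu|^2$. From \eqref{eq:prox} and \eqref{eq:orth} we get
\begin{equation}\label{eq:psi}
  \psi\ge-c|u|^2,\qquad
  \ip{\mu}{u}\ge\psi-c|\lambda||u|^2,\qquad
  \dot\psi=\ip{\mu}{\dot x}+\ip{\mu}{\dot\eta}=\ip{\mu}{\dot z}.
\end{equation}
The first relation gives $|\psi|\le\psi+c|u|^2$. Together with the second relation and $|\dot x|\le c(1+|\lambda|+|w|)$, this yields
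\[
  \ddt\tfrac12\ip{u}{G(x)u}+|\psi|\le c(1+|\lambda|+|w|)|u|^2+|w|^2 .
\]
By Lemma~\ref{lem:bound}, the coefficient of $|u|^2$ has integral at most $c_T$. Gronwall's inequality therefore bounds $\max|u|^2+\int_0^T|\psi|$ by the right-hand side of the claim. The third relation in \eqref{eq:psi} gives $\dot\psi\le-\frac1{2L}|\dot z|^2+\frac L2|b|^2$. Multiplying by $t$ and integrating by parts,
\[
  \frac1{2L}\int_0^Tt|\dot z|^2\,dt\le\int_0^T\psi\,dt-T\psi(T)+\frac{LT}2\|b\|_{[0,T]}^2 .
\]
Since $-\psi(T)\le c|u(T)|^2$, every term on the right is already bounded as required.
\end{proof}

\subsection{Saturated Trajectories as PDS with Relative Error}

For $K>0$ define
\[
  \omega:=w-\dot\eta,\qquad S:=\tfrac K2\ip{v}{G(x)v},\qquad\vartheta:=K+\max_{[0,T]}|\eta| .
\]
Then $\dot x=f(x)-G(x)^{-1}\lambda+\omega$. In other words, \emph{$x$ solves $\Sigma_0$ with input $\omega$}. The following bound on $\omega$ is our main technical tool.

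\begin{proposition}\label{prop:rel}
Under Assumption~\ref{ass} with $K>0$,
\begin{equation}\label{eq:diss}
  \dot S+\tfrac14|\omega|^2\le\tfrac12|w|^2+c\,\vartheta\,|\dot x|^2 .
\end{equation}
Consequently, if $0\le\rho\le1/(16KL)$ and $I=[s,T]\subset[0,T]$, then
\begin{equation}\label{eq:rel}
  \|\omega\|^2_{\rho,I}\le8e^{2\rho s}S(s)+4\|w\|^2_{\rho,I}+c(1+\rho)\,\vartheta\,\|\dot x\|^2_{\rho,I}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\dot F$ and $\dot G$ for the time derivatives of $F(x)$ and $G(x)$. Since $G(x)v=F(x)-\lambda$,
\[
  \dot S=-\ip{v}{\dot\eta}+K\ip{v}{\dot F}-\tfrac K2\ip{v}{\dot Gv}.
\]
Applying \eqref{eq:hypo} to difference quotients gives $\ip{\dot x}{\dot\eta}\ge-2\alpha|\eta||\dot x|^2$. Because $v=\dot x-\omega$ and $\dot\eta=w-\omega$, it follows that
\[
  -\ip{v}{\dot\eta}=-\ip{\dot x}{\dot\eta}+\ip{\omega}{w-\omega}\le2\alpha\vartheta|\dot x|^2-\tfrac12|\omega|^2+\tfrac12|w|^2 .
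\]
For the other two terms, use $|\dot F|+|\dot G|\le c|\dot x|$, $K|v|\le L\vartheta$, and $\vartheta\le1$. Their sum is at most
\[
  c\vartheta|\dot x||v|\le c\vartheta|\dot x|(|\dot x|+|\omega|)\le c\vartheta|\dot x|^2+\tfrac14|\omega|^2,
\]
which proves \eqref{eq:diss}. Next, $2\rho S\le2\rho KL(|\dot x|^2+|\omega|^2)\le2\rho L\vartheta|\dot x|^2+\frac18|\omega|^2$. Integrating $\ddt(e^{2\rho t}S)$ over $I$ and using $S\ge0$ gives \eqref{eq:rel}.
\end{proof}

As a first consequence, we obtain a robust form of the uniform convergence theorem of~\cite{HDT}.

\begin{lemma}\label{lem:finite}
Let $y:[0,T]\to\cZ$ solve the PDS. There is a constant $C$ with the following property. If $K>0$, $z(0)\in\cZ$, and $\sigma:=|z(0)-y(0)|+\sqrt K+\|w\|_{[0,T]}\le1/C$, then the solution of $\Sigma_K$ exists on $[0,T]$ and satisfies $|z-y|\le C\sigma$ and $\|\dot x\|_{[0,T]}\le C$.
\end{lemma}

\begin{proof}
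Let $\cD:=\cZ\cap(y([0,T])+\bB)$, and consider any initial interval $I\subset[0,T]$ on which the solution exists and $x\in\cD$. Since $\lambda(0)=0$, we have $S(0)\le c\sigma^2$, and Lemma~\ref{lem:bound} gives $\vartheta\le c\sigma^2$. The same lemma, applied to $x$ as a solution of $\Sigma_0$, gives $|\dot x|\le c(1+|\omega|)$. Thus \eqref{eq:rel} yields $\|\omega\|_I^2\le c_T\sigma^2(1+\|\omega\|_I^2)$. For small $\sigma$ we conclude that $\|\omega\|_I\le c_T\sigma\le 1$ and $\|\dot x\|_I\le c_T$. Lemma~\ref{lem:comp} then gives $|x-y|\le c_T\sigma$. For small $\sigma$, this bound and $|\eta|\le c\sigma^2$ keep $x$ in $\cD$ and $z$ in a compact subset of $\cT$. Hence the solution extends to $[0,T]$.
\end{proof}

\section{Preservation of Exponential Stability}\label{sec:exp}

Let $\cA$ be a non-empty compact set of equilibria of the PDS, and let $\cA_K:=\{a_K\mid a\in\cA\}$. For small $K$ we have $P_\cZ(\cA_K)=\cA$. Convergence of $z$ to $\cA_K$ therefore means that the saturated input converges to $\cA$ with no residual error. Our first main result is the following.

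\begin{theorem}\label{thm:exp}
For every $\rho^\star>0$, the following statements are equivalent.
\begin{enumerate}
\item For each $\rho\in(0,\rho^\star)$ there are $M\ge1$ and $r>0$ such that all solutions of the PDS with $d_\cA(x(0))\le r$ are complete and satisfy
\begin{equation}\label{eq:es}
  d_\cA(x(t))\le Me^{-\rho t}d_\cA(x(0)).
\end{equation}
\item For each $\rho\in(0,\rho^\star)$ there are $K^\star,C,\delta>0$ such that, for every $K\in(0,K^\star]$, all solutions of the AWA with $d_{\cA_K}(z(0))\le\delta$ are complete and satisfy
\[
  d_{\cA_K}(z(t))\le Ce^{-\rho t}d_{\cA_K}(z(0)).
\]
\item For each $\rho\in(0,\rho^\star)$ there are $K^\star,C,\delta>0$ such that, for every $K\in(0,K^\star]$, every solution of $\Sigma_K$ with $\Delta:=d_{\cA_K}(z(0))+\|w\|_\rho\le\delta$ converges to a point $z_\infty\in\cA_K$ and satisfies
\[
  \sup_{t\ge0}e^{\rho t}|z(t)-z_\infty|+\|\dot z\|_{\rho,[1,\infty)}\le C\Delta .
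\]
\end{enumerate}
\end{theorem}

\begin{proof}
Taking $w=0$ shows that \emph{iii}) implies \emph{ii}). Assume \emph{ii}), and let $y$ solve the PDS with $d_\cA(y(0))\le\delta/2$. As $K\to0^+$, we have $d_{\cA_K}\to d_\cA$ uniformly. By Lemma~\ref{lem:finite}, the solutions of the AWA from $y(0)$ converge to $y$ on compact intervals. Hence $y$ satisfies \eqref{eq:es} with $M=\max\{C,1\}$. In particular, $y$ is bounded and complete, and \emph{i}) holds.

Now assume \emph{i}). Fix $0<\rho<\bar\rho<\rho^\star$, and let $M,r$ be the constants in \eqref{eq:es} for the rate $\bar\rho$. Let $\cD:=\{x\in\cZ\mid d_\cA(x)\le Mr\}$, take $L$ as in Assumption~\ref{ass}, and choose $\tau\ge1$ with
\[
  Me^{-\bar\rho\tau}\le\tfrac12e^{-\rho\tau}.
\]
From here on, the constants $c$ and all smallness conditions on $\delta$ and $K^\star$ depend only on $L,M,r,\rho,\bar\rho$. Pick $a\in\cA$ with $|z(0)-a_K|=d_{\cA_K}(z(0))$. Then $|\eta(0)|\le\delta+KL^2$. As long as $x\in\cD$, Lemma~\ref{lem:bound} gives
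\begin{equation}\label{eq:theta}
  \vartheta\le c\big(\delta+\sqrt{K^\star}\big),
\end{equation}
so that $z$ remains in a compact subset of $\cT$.

\emph{Step 1: the initial layer.} On $[0,1+\tau]$, Lemma~\ref{lem:smooth} gives $|x-a|\le2|z-a_K|\le c\Delta<r$ as long as $x\in\cD$. Hence the solution exists and satisfies this bound on the whole interval. The same lemma gives $\|\dot z\|_{[1/2,1+\tau]}\le c\Delta$. Since $v=\dot z-w$ and $\omega=\dot x-v$, there is $s\in[\frac12,1]$ such that
\begin{equation}\label{eq:layer}
  |v(s)|+d_\cA(x(s))+\|\dot x\|_{[s,s+\tau]}+\|\omega\|_{[s,s+\tau]}\le c\Delta .
\end{equation}
Call $T\ge s+\tau$ \emph{admissible} if the solution exists on $[0,T]$, $d_\cA(x)\le r$ there, and $\|\omega\|_{[s,T]}\le1$. For small $\delta$, the time $s+\tau$ is admissible.

\emph{Step 2: the gain from $\omega$ to $\dot x$.} Let $T$ be admissible and $I:=[s,T]$. For $t_j:=s+j\tau\le T$, put $I_j:=[t_j,t_j+\tau]\cap I$ and $d_j:=d_\cA(x(t_j))$. By \eqref{eq:es}, the solution of the PDS from $x(t_j)$ stays in $\cD$. Since $x$ solves $\Sigma_0$ with input $\omega$, Lemma~\ref{lem:comp} gives
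\begin{equation}\label{eq:window}
  d_\cA(x(t))\le Me^{-\bar\rho(t-t_j)}d_j+c\|\omega\|_{I_j}\qquad\text{for }t\in I_j .
\end{equation}
In particular, $e^{\rho t_{j+1}}d_{j+1}\le\frac12e^{\rho t_j}d_j+c\|\omega\|_{\rho,I_j}$. Taking $\ell^2$-norms and using \eqref{eq:layer}, we find
\[
  \Big(\sum\nolimits_je^{2\rho t_j}d_j^2\Big)^{1/2}\le c\big(\Delta+\|\omega\|_{\rho,I}\big).
\]
Next, apply Lemma~\ref{lem:smooth} with $K=0$ to $x$ on $I_j\cup I_{j+1}$, using a point of $\cA$ nearest to $x(t_j)$. Since $\tau\ge1$, this gives $\|\dot x\|_{I_{j+1}}\le c(d_j+\|\omega\|_{I_j\cup I_{j+1}})$. We square, multiply by $e^{2\rho t_j}$, and sum over $j$. With \eqref{eq:layer} for the interval $I_0$, and with \eqref{eq:window}, we obtain
\begin{equation}\label{eq:gain}
  \max_{t\in I}e^{\rho t}d_\cA(x(t))+\|\dot x\|_{\rho,I}\le c\big(\Delta+\|\omega\|_{\rho,I}\big).
\end{equation}
The constant does not depend on $T$, because the lemmas were used only on intervals of length at most $2\tau$.

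\emph{Step 3: closing the loop.} By \eqref{eq:layer} we have $S(s)\le c\Delta^2$. Proposition~\ref{prop:rel} thus gives
\[
  \|\omega\|_{\rho,I}\le c\Delta+c\sqrt\vartheta\,\|\dot x\|_{\rho,I}.
\]
By \eqref{eq:theta}, we can choose $\delta$ and $K^\star$ so small that the product of $c\sqrt\vartheta$ and the constant in \eqref{eq:gain} is at most $\frac12$. Then
\[
  \max_{t\in I}e^{\rho t}d_\cA(x(t))+\|\dot x\|_{\rho,I}+\|\omega\|_{\rho,I}\le c\Delta .
\]
If $c\delta<\min\{r,1\}$, both inequalities in the definition of admissibility hold with a fixed margin. By continuation, every $T\ge s+\tau$ is admissible, and the last estimate holds on $[s,\infty)$.

\emph{Step 4: the limit.} Since $\dot z=\dot x+w-\omega$, we have $\|\dot z\|_{\rho,[1,\infty)}\le c\Delta$. By Cauchy--Schwarz, $z$ has a limit $z_\infty$ and $|z(t)-z_\infty|\le c\Delta e^{-\rho t}$ for $t\ge1$. Step~1 extends this bound to $[0,1]$. The limit $a'$ of $x$ lies in $\cA$. The signal $v=\dot z-w$ is square integrable and converges, so its limit is zero. Hence $\lambda\to F(a')$ and $z_\infty=a'_K\in\cA_K$. This proves \emph{iii}).
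\end{proof}

The region of attraction is preserved as well.

\begin{corollary}\label{cor:semi}
Assume \emph{i}), and let $\cB\subset\cZ$ be a compact set from which all solutions of the PDS converge to $\cA$. For each $\rho\in(0,\rho^\star)$ there are $K^\star,C,\delta>0$ such that the following holds. If $K\in(0,K^\star]$, $z(0)\in\cB$, and $\|w\|_\rho\le\delta$, then the solution of $\Sigma_K$ converges to some $z_\infty\in\cA_K$, and
\[
  \sup_{t\ge0}e^{\rho t}|z(t)-z_\infty|+\|\dot x\|_\rho\le C .
\]
\end{corollary}

\begin{proof}
Let $\delta_0$ be the radius in \emph{iii}). Given a solution $y$ of the PDS from $\cB$, choose $T$ with $d_\cA(y(T))\le\delta_0/4$. Apply Lemma~\ref{lem:finite} on $[0,T+1]$. If $|z(0)-y(0)|$, $K$, and $\|w\|_\rho$ are small, it bounds $z$ and $\|\dot x\|_{[0,T+1]}$, and it gives $d_{\cA_K}(z(T))\le\delta_0/2$. Then \emph{iii}) applies from time $T$ on. Finitely many such neighborhoods of initial points cover $\cB$.
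\end{proof}

\begin{corollary}\label{cor:global}
Let $\cZ$ be convex, $G$ constant, and $f$ globally $L_f$-Lipschitz. Suppose that \eqref{eq:es} holds with constant $M$ and rate $\bar\rho$ for all $x(0)\in\cZ$. Then, for each $\rho\in(0,\bar\rho)$, the conclusion of \emph{iii}) holds for all $z(0)\in\R^n$ and all $w$ with $\|w\|_\rho<\infty$. The constants $K^\star$ and $C$ depend only on $\rho$, $\bar\rho$, $M$, $L_f$, $|G|$, and $|G^{-1}|$.
\end{corollary}

\begin{proof}
For $R>0$, the curve $z/R$ solves $\Sigma_K$ with the data $\cZ/R$, $f(R\,\cdot)/R$, and $w/R$. The rescaled PDS satisfies \eqref{eq:es} for $\cA/R$ with the same $M$ and $\bar\rho$. Take $\alpha=r=1$. If $R\ge\max_\cA|f|$, the number $L:=\max\{1+ML_f,|G|,|G^{-1}|\}$ can be used in the proof of Theorem~\ref{thm:exp}. Hence $K^\star,C,\delta$ do not depend on $R$. Choose $R$ so large that also $\Delta/R\le\delta$, and scale back.
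\end{proof}

Exponential stability cannot be replaced by asymptotic stability, even for convex sets and the Euclidean metric.

\begin{example}\label{ex:cyl}
Let $G\equiv\bI$, and let $\cZ=\{r\le1\}\subset\R^3$ in cylindrical coordinates $(r,\theta,x_3)$. Put $y:=(\theta,x_3)$ and
\[
  g(y):=Ay-|y|^2y,\qquad A:=\begin{bmatrix}-1&2\\-1&1\end{bmatrix}.
\]
Near the point $a$ given by $r=1$, $y=0$, let $f$ have the components $(1,g_1(y),g_2(y))$ in the orthonormal cylindrical frame. Solutions of the PDS that start near $a$ reach the boundary at time $1-r(0)$ and then obey $\dot y=g(y)$. The matrix $A$ has eigenvalues $\pm i$, so its flow conserves a positive definite quadratic form $q$. Along $g$ we have $\dot q=-2|y|^2q$. Hence $a$ is asymptotically stable.

Outside $\cZ$, the AWA reads $\dot r=1-(r-1)/K$, $r\dot\theta=g_1(y)$, $\dot x_3=g_2(y)$. At $a_K$ we have $r=1+K$, and the linearized $y$-dynamics have trace $K/(1+K)>0$. Thus $a_K$ is unstable for \emph{every} $K>0$. If $A$ is replaced by $A-\beta\bI$ with $\beta>0$, then $a$ becomes exponentially stable, but for given $K$ and small $\beta$ the point $a_K$ stays unstable. So the threshold $K^\star$ cannot be dropped either.
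\end{example}

\section{Monotone Dynamics \& Convergence for All Gains}\label{sec:mono}

In this section, unless stated otherwise, $\cZ$ is convex, $G\equiv\bI$, $w=0$, and $-f$ is monotone, i.e., $\ip{f(x)-f(x')}{x-x'}\le0$ on $\cZ$. The PDS then generates a non-expansive semiflow, which may have periodic orbits. For $a\in\cZ$ define
\begin{equation}\label{eq:V}
  V_a(z):=\tfrac12|z-a|^2-\tfrac12d_\cZ(z)^2=\tfrac12|x-a|^2+\ip{\eta}{x-a}\ge\tfrac12|x-a|^2 .
\end{equation}
This function is continuously differentiable with $\nabla V_a(z)=x-a$. It is a Lur'e--Postnikov function of the kind used for neural networks~\cite{FortiTesi}, and it is also familiar from dual averaging~\cite{Nesterov}.

\begin{lemma}\label{lem:V}
Let $K\ge0$. If $x$ converges, then $z$ converges to an equilibrium. If the PDS has an equilibrium, then all solutions of $\Sigma_K$ are complete and bounded, and a solution converges as soon as its limit set contains an equilibrium.
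\end{lemma}

\begin{proof}
For $K>0$ we have $K\dot z+z=x+Kf(x)$, and for $K=0$ we have $z=x$. So $z$ is bounded or convergent whenever $x$ is. The limit of a convergent solution is an equilibrium by continuity of the semiflow. If $a$ is an equilibrium of the PDS, then $f(a)\in N_a\cZ$, and
\begin{equation}\label{eq:Vdot}
  \dot V_a=\ip{x-a}{f(x)-\lambda}\le\ip{x-a}{f(x)-f(a)}\le0 .
\end{equation}
Hence $x$ is bounded by \eqref{eq:V}. If $a_K$ is a limit point of $z$, then $V_a(z(t))$ decreases to $V_a(a_K)=0$, so $x\to a$.
\end{proof}

Limit sets of the PDS can be studied with the theory of contraction semigroups~\cite{Dafermos}. The AWA is in general not non-expansive, so we use invariant measures instead.

\begin{lemma}\label{lem:rec}
Let $K\ge0$, suppose that the PDS has an equilibrium, and let $\Omega$ be the limit set of a solution of $\Sigma_K$. Let $m$ be an invariant probability measure on $\Omega$. Denote by $X$ and $\Lambda$ the supports of the laws of $x$ and $\lambda$ under $m$. Then $\int(\lambda-f(x))\,dm=0$, and
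\begin{equation}\label{eq:neutral}
  \lambda\in N_x\cZ,\qquad\ip{\lambda}{x-x'}=0,\qquad\ip{f(x)-f(x')}{x-x'}=0
\end{equation}
for all $x,x'\in X$ and all $\lambda\in\Lambda$. Moreover, some solution in $\Omega$ satisfies $x(t)\in X$ and $\lambda(t)\in\Lambda$ for almost all $t$.
\end{lemma}

Such a measure exists by the Krylov--Bogolyubov theorem, since $\Omega$ is non-empty, compact, and invariant.

\begin{proof}
The multiplier $\lambda$ is a bounded Borel function of $z\in\Omega$. This is clear for $K>0$. For $K=0$, it is the pointwise limit of $f(x)-h^{-1}(P_\cZ(x+hf(x))-x)$ as $h\to0^+$. Put $b:=\lambda-f(x)$, so that $\dot z=-b$, and let $\phi_t$ denote the semiflow. For a continuously differentiable $V$, invariance and Fubini's theorem give
\[
  0=\int(V-V\circ\phi_1)\,dm=\int\ip{\nabla V}{b}\,dm .
\]
Linear $V$ yield $\int b\,dm=0$, and $V=V_a$ then yields $\int\ip{x}{b}\,dm=0$. Therefore the function
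\[
  \ip{b-b'}{x-x'}=\ip{\lambda}{x-x'}+\ip{\lambda'}{x'-x}+\ip{f(x')-f(x)}{x-x'}
\]
has integral zero with respect to $m\otimes m$. Let $\Theta$ be the support of the joint law of $(x,\lambda)$. It is a compact subset of the graph of the normal cone, and its coordinate projections are $X$ and $\Lambda$. The three terms on the right are continuous and non-negative on $\Theta\times\Theta$, so each vanishes there. This gives the two equalities in \eqref{eq:neutral}. Every $\lambda\in\Lambda$ is normal to $\cZ$ at some point of $X$, and $\ip{\lambda}{\cdot}$ is constant on $X$. By convexity, $\lambda$ is then normal at every point of $X$.

Finally, for each $t$, invariance shows that $(x(t),\lambda(t))\in\Theta$ for $m$-almost every initial point. Fubini's theorem gives the last claim.
\end{proof}

We can now prove our second main result.

\begin{theorem}\label{thm:mono}
Let $\cZ$ be convex, $G\equiv\bI$, and $-f$ monotone. The following statements are equivalent.
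\begin{enumerate}
\item Every solution of the PDS converges.
\item For every $K>0$, every solution of the AWA converges to a point $a_K$, where $a=P_\cZ(a_K)$ is an equilibrium of the PDS.
\item For some $K>0$, the saturated input $x$ converges along every solution of the AWA that starts in $\cZ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each statement implies that the PDS has an equilibrium, so Lemmas~\ref{lem:V} and~\ref{lem:rec} apply. Clearly \emph{ii}) implies \emph{iii}).

Assume \emph{i}), fix $K>0$, and apply Lemma~\ref{lem:rec} to the limit set $\Omega$ of a solution of the AWA. The operator $B(x):=N_x\cZ-f(x)$ is maximal monotone, being the sum of a normal cone and a continuous monotone map on $\cZ$~\cite[Thm.~3]{Rockafellar}. By \eqref{eq:neutral}, the compact set
\[
  \Gamma:=\{(x,\lambda-f(x))\mid x\in X,\ \lambda\in\Lambda\}
\]
lies in $\gph B$, and $\ip{x_1-x_2}{b_1-b_2}=0$ for any two of its points $(x_1,b_1)$ and $(x_2,b_2)$.

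We first check that $\co\Gamma\subset\gph B$. Let $(\bar x,\bar b)=\sum_i\theta_i(x_i,b_i)$ be a convex combination of points of $\Gamma$. For any $(x',b')\in\gph B$,
\[
  \ip{\bar x-x'}{\bar b-b'}=\sum_i\theta_i\ip{x_i-x'}{b_i-b'}-\frac12\sum_{i,j}\theta_i\theta_j\ip{x_i-x_j}{b_i-b_j}\ge0 ,
\]
so $(\bar x,\bar b)\in\gph B$ by maximality.

Next, $\Gamma$ is the support of the law of $(x,\lambda'-f(x))$ under $m\otimes m$. By Lemma~\ref{lem:rec}, this law has mean $(\hat x,0)$, where $\hat x:=\int x\,dm$. The mean lies in the relative interior of $\co\Gamma$, because any hyperplane that supports $\co\Gamma$ at the mean must contain the support $\Gamma$. Let $E$ be the linear space parallel to the affine hull of $\Gamma$.

Take the solution in $\Omega$ provided by Lemma~\ref{lem:rec}. Its components $x$ and $\lambda$ are Lipschitz, and so they lie in $X$ and $\Lambda$ at all times. Since $\dot x+K\dot\lambda=f(x)-\lambda$,
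\[
  (x-\hat x,-\dot x)=\big[(x,\lambda-f(x))-(\hat x,0)\big]+(0,K\dot\lambda).
\]
Both summands are bounded. The first lies in $E$. So does the second, because $(0,\lambda-\lambda')\in E$ for all $\lambda,\lambda'\in\Lambda$. Hence, for small $\eps>0$, the curve $y:=\hat x+\eps(x-\hat x)$ satisfies
\[
  (y,-\dot y)=(\hat x,0)+\eps(x-\hat x,-\dot x)\in\co\Gamma\subset\gph B
\]
almost everywhere. That is, $y$ solves the PDS. By \emph{i}), $y$ converges, and so does $x$. Therefore $\Omega$ contains an equilibrium, and \emph{ii}) follows from Lemma~\ref{lem:V}.

Now assume \emph{iii}) for some $K>0$. Apply Lemma~\ref{lem:rec} to the limit set $\Omega$ of a solution of the PDS. It provides a solution $y$ in $X\subset\Omega$ whose multiplier $\nu=f(y)-\dot y$ lies in the closed convex cone $N:=\bigcap_{x\in X}N_x\cZ$. Define $\lambda$ by $K\dot\lambda+\lambda=\nu$ and $\lambda(0)=0$. Then $\lambda(t)\in N$ for all $t$. Consequently $z:=y+K\lambda$ satisfies $P_\cZ(z)=y$ and $\dot z=f(y)-\lambda$, so it solves the AWA and starts in $\cZ$. By \emph{iii}), $y$ converges. Thus $\Omega$ contains an equilibrium, and Lemma~\ref{lem:V} gives \emph{i}).
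\end{proof}

For instance, suppose that $-f$ is strictly monotone and that an equilibrium exists. Then $X$ is a singleton by \eqref{eq:neutral}, and all three statements hold. For $\beta$-strongly monotone, $L$-Lipschitz fields, this removes the restriction $K<4\beta/L^2$ of~\cite[\S6]{HDT}.

Example~\ref{ex:cyl} shows that anti-windup can destabilize a non-monotone Euclidean PDS at every gain. The same can happen to a monotone PDS with an oblique metric.

\begin{example}\label{ex:obl}
Identify $\R^4$ with $\mathbb C^2$, and let
\[
  \cZ=\mathbb C\times\{0\},\qquad G=\begin{bmatrix}1&1/2\\1/2&1\end{bmatrix},\qquad Gf(x)=\begin{bmatrix}ix_1-|x_1|^2x_1\\ix_1\end{bmatrix}.
\]
Then $-f$ is strictly monotone on $\cZ$ in the metric $G$. The PDS is $\dot x_1=ix_1-|x_1|^2x_1$, for which the origin is globally asymptotically stable. The linearization of the AWA at the origin has the characteristic equation
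\[
  (s-i)\big(s+\tfrac1K\big)=\tfrac s2\big(\tfrac s2-i\big).
\]
For small $K$, one root is $s=i+K/4+O(K^2)$. No root is ever purely imaginary: comparing imaginary parts would force $s=i$, which is not a root. Hence the origin is unstable for every $K>0$.
\end{example}

\subsection{Gain-Independent Convergence Rates}

Simulations in~\cite{HDT} indicate that, for quadratic programs, the rate at which $x$ converges does not depend on $K$. To prove this for the worst-case rate, let $\cZ$ be a polyhedron and $f=-\nabla\Phi$, where $\Phi$ is quadratic with positive definite Hessian $Q$. Let $a$ minimize $\Phi$ on $\cZ$, and define the critical cone and the associated rate by
\[
  \cC:=T_a\cZ\cap\nabla\Phi(a)^\perp,\qquad\rho_0:=\min\{\ip{y}{Qy}\mid y\in\cC,\ |y|=1\}.
\]

\begin{theorem}\label{thm:rate}
Suppose that $\cC\ne\{0\}$. There is $r>0$ such that, for every $K\ge0$ and every solution of $\Sigma_K$,
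\[
  |x(s)-a|<r\quad\Longrightarrow\quad|x(t)-a|\le e^{-\rho_0(t-s)}|x(s)-a|\quad\text{for all }t\ge s .
\]
Every solution satisfies $|x(s)-a|<r$ for some $s$. For every $K\ge0$, equality holds along some solution with $x\not\equiv a$.
\end{theorem}

\begin{proof}
By strict monotonicity and Theorem~\ref{thm:mono}, $x\to a$. Put $y:=x-a$. Near $a$, the set $\cZ$ coincides with $a+T_a\cZ$. For small $|y|$ we thus have $x\pm y\in\cZ$, which gives $\ip{\lambda}{y}=0$, however large $\lambda$ is. By \eqref{eq:V} and \eqref{eq:Vdot},
\begin{equation}\label{eq:cone}
  \ddt\tfrac12|y|^2=\dot V_a=-\ip{\nabla\Phi(a)}{y}-\ip{y}{Qy}.
\end{equation}
Hoffman's error bound for linear inequalities~\cite{Hoffman} gives $d_\cC(y)\le c\ip{\nabla\Phi(a)}{y}$ for $y\in T_a\cZ$. Here and below, $c$ depends only on $\Phi$ and $\cZ$. The quadratic form $q(y):=\ip{y}{Qy}-\rho_0|y|^2$ is non-negative on $\cC$, so
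\[
  q(y)\ge q(y)-q(P_\cC(y))\ge-c|y|\,d_\cC(y)\ge-c|y|\ip{\nabla\Phi(a)}{y}.
\]
For $|y|<r$ with $r$ small, \eqref{eq:cone} is therefore at most $-\rho_0|y|^2$. This proves the estimate.

For equality, let the unit vector $y_0\in\cC$ attain $\rho_0$. It minimizes $q$ on $\cC$. Hence $p:=\rho_0y_0-Qy_0$ is orthogonal to $y_0$ and lies in the polar cone of $\cC$, which is $N_a\cZ+\R\nabla\Phi(a)$. Let $x(t):=a+\eps e^{-\rho_0t}y_0$. Since $-\nabla\Phi(a)\in N_a\cZ$, for small $\eps>0$ we have
\[
  \nu:=f(x)-\dot x=-\nabla\Phi(a)+\eps e^{-\rho_0t}p\in N_a\cZ\cap y_0^\perp=N_{x(t)}\cZ .
\]
So $x$ solves the PDS. The last cone does not depend on $t$. For $K>0$, it therefore contains the solution of $K\dot\lambda+\lambda=\nu$ with $\lambda(0)=0$, and $x+K\lambda$ solves the AWA with saturated input $x$.
\end{proof}

\begin{remark}
If $\cC=\{0\}$, then \eqref{eq:cone} is at most $-|y|/c$, and $x$ reaches $a$ in finite time for every $K$. Gain independence can fail on curved sets. For $\cZ=\bB\subset\R^2$ and $\Phi(x)=\frac12|x-2a|^2$ with $|a|=1$, linearizing the AWA at $a_K=(1+K)a$ gives the tangential rate $2/(1+K)$.
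\end{remark}

\section{Application: Exact Feedback-based Optimization}\label{sec:appl}

We return to prox-regular sets and variable metrics.

\subsection{PI Control of Dynamic Plants}

Consider a plant with state $\xi\in\R^m$ that is driven by the saturated output $x$ of a PI controller:
\begin{equation}\label{eq:loop}
\begin{aligned}
  \eps\dot\xi&=g(\xi,x), & z&=\zeta+\kappa\,p(\xi),\\
  \dot\zeta&=k(\xi,x)-\tfrac1KG(x)^{-1}(z-x),\qquad & x&=P_\cZ(z).
\end{aligned}
\end{equation}
Here $\kappa\ge0$ scales the proportional action, and $\eps>0$ is the time scale of the plant.

Suppose first that $\eps$ and $\kappa$ are fixed and arbitrary, and that $g$, $k$, and $\nabla p$ are locally Lipschitz. In the coordinates $(\xi,z)$, the loop \eqref{eq:loop} is an AWA on $\R^m\times\cZ$ with metric $\operatorname{diag}(\bI,G)$. The associated PDS is the projected PI loop in velocity form,
\[
  \eps\dot\xi=g(\xi,x),\qquad\dot x=\Pi^G_\cZ\big[k(\xi,\cdot)+\tfrac\kappa\eps\nabla p(\xi)g(\xi,\cdot)\big](x).
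\]
Theorem~\ref{thm:exp} thus characterizes high-gain anti-windup stability for any proportional gain.

In feedback-based optimization, however, the algorithm is designed for the steady-state map of the plant. The next theorem shows that analyzing this reduced PDS suffices.

\begin{assumption}\label{ass:plant}
The maps $g,k,p$ are globally Lipschitz. There are a globally Lipschitz map $h:\cZ\to\R^m$ and constants $M_0\ge1$, $\gamma>0$ such that, for each frozen $x\in\cZ$, the flow $\phi^x_s$ of $\xi'=g(\xi,x)$ satisfies $|\phi^x_s(\xi)-h(x)|\le M_0e^{-2\gamma s}|\xi-h(x)|$ for all $\xi$ and all $s\ge0$.
\end{assumption}

\begin{theorem}\label{thm:loop}
Let Assumption~\ref{ass:plant} hold, and consider the PDS with $f(x):=k(h(x),x)$. In each of the following cases there is $\sigma>0$ such that the stated solutions of \eqref{eq:loop} are complete and satisfy
\[
  |x(t)-a|+|\xi(t)-h(a)|=O(e^{-\rho t})\qquad\text{for some }a\in\cA .
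\]
\begin{enumerate}
\item The PDS, $\cB$, and $\rho$ are as in Corollary~\ref{cor:semi}, and $\Xi\subset\R^m$ is compact. The claim holds for $z(0)\in\cB$ and $\xi(0)\in\Xi$ whenever $K\le\sigma$, $\eps\le\sigma$, and $\kappa^2\le\sigma\eps$.
\item The PDS and $\rho$ are as in Corollary~\ref{cor:global}. The claim holds for all initial conditions whenever $K,\eps,\kappa\le\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof, $c$ denotes constants independent of $K,\eps,\kappa$, and $T$. We use the standard converse Lyapunov function
\[
  W(\xi,x):=\sup_{s\ge0}e^{\gamma s}|\phi_s^x(\xi)-h(x)| .
\]
The supremum may be restricted to $s\le\gamma^{-1}\ln M_0$, so $W$ is globally Lipschitz. Moreover, $|\xi-h(x)|\le W\le M_0|\xi-h(x)|$ and $W(\phi^x_s(\xi),x)\le e^{-\gamma s}W(\xi,x)$. Along \eqref{eq:loop} it follows that $\dot W\le-\gamma W/\eps+c|\dot x|$. For $\eps\rho\le\gamma/2$ this gives
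\begin{equation}\label{eq:W}
  e^{\rho t}W(t)\le e^{-\frac{\gamma t}{2\eps}}W(0)+c\int_0^te^{-\frac{\gamma(t-s)}{2\eps}}e^{\rho s}|\dot x(s)|\,ds .
\end{equation}
The signal $z$ solves $\Sigma_K$ with input $w=k(\xi,x)-f(x)+\kappa\,\ddt p(\xi)$. Since $g(h(x),x)=0$, we have $|w|\le c(1+\kappa/\eps)W$. Young's convolution inequality applied to \eqref{eq:W} yields
\begin{equation}\label{eq:w}
  \|w\|_{\rho,[0,T]}\le c(\eps+\kappa)\big(\eps^{-1/2}W(0)+\|\dot x\|_{\rho,[0,T]}\big).
\end{equation}
We apply the two corollaries on $[0,T]$ by extending $w$ by zero.

In case \emph{i}), let $K^\star,C,\delta$ be given by Corollary~\ref{cor:semi}, and take $\sigma\le\min\{K^\star,1\}$. As long as $\|w\|_{\rho,[0,T]}\le\delta$, we have $\|\dot x\|_{\rho,[0,T]}\le C$. Then \eqref{eq:w} improves the bound on $w$ to $c\sqrt\sigma$, which is at most $\delta/2$ for small $\sigma$. The bound therefore persists on the maximal interval of existence. If that interval were bounded, Corollary~\ref{cor:semi} and \eqref{eq:W} would confine $(\xi,z)$ to a compact subset of $\R^m\times\cT$, which is impossible. Hence the solution is complete and $\|w\|_\rho\le\delta$.

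In case \emph{ii}), the system \eqref{eq:loop} is globally Lipschitz, so its solutions are complete. Corollary~\ref{cor:global} gives
\[
  \|\dot x\|_{\rho,[0,T]}\le\|\dot x\|_{\rho,[0,1]}+C\big(d_{\cA_K}(z(0))+\|w\|_{\rho,[0,T]}\big).
\]
If $cC(\eps+\kappa)\le\frac12$, this and \eqref{eq:w} bound $\|w\|_{\rho,[0,T]}$ independently of $T$.

In both cases, the respective corollary shows that $\|\dot x\|_\rho<\infty$ and that $|x(t)-a|=O(e^{-\rho t})$ for some $a\in\cA$. By \eqref{eq:W}, also $W(t)=O(e^{-\rho t})$.
\end{proof}

\begin{remark}
No relation between $K$ and $\eps$ is required. In the time $t/\eps$ of the plant, the integral gain is $\eps$ and the anti-windup gain is $\eps/K$. Any \emph{fixed} anti-windup gain is thus admissible once the PI gains are low enough. The field $f$ need not be a gradient or monotone, which matters because an inexact plant sensitivity can destroy both properties.
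\end{remark}

\subsection{Gradient \& Newton Schemes for Non-convex Problems}

For gradient fields, Proposition~\ref{prop:rel} gives exact convergence without exponential stability. This extends~\cite{HDT2} to variable metrics, and hence to anti-windup Newton schemes. The function $E$ in the proof is a variable-metric version of the normal-map merit function of Ouyang and Milzarek~\cite{Ouyang}.

\begin{proposition}
Let $f=-G^{-1}\nabla\Phi$, where $\nabla\Phi$ is locally Lipschitz and $\Phi$ has compact sublevel sets on $\cZ$. For every $\ell$ there is $K^\star>0$ with the following property. If $K\in(0,K^\star]$, $z(0)\in\cZ$, and $\Phi(z(0))\le\ell$, then the solution of the AWA is complete and bounded, and all limit points of $x$ are critical points of $\Phi$ on $\cZ$. If $\Phi$ and $\cZ$ are semialgebraic, then $z$ has finite length and converges.
\end{proposition}

\begin{proof}
Let $\cD:=\{x\in\cZ\mid\Phi(x)\le\ell+1\}$. As long as $x\in\cD$, Lemma~\ref{lem:bound} gives $\vartheta\le cK$, and \eqref{eq:orth} gives
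\[
  \ddt\Phi(x)=\ip{\nabla\Phi(x)+\lambda}{\dot x}=-\ip{G(x)(\dot x-\omega)}{\dot x}\le-\tfrac1{2L}|\dot x|^2+\tfrac L2|\omega|^2 .
\]
Let $E:=\Phi(x)+4LS$. By \eqref{eq:diss} and $\dot z=\dot x-\omega$, for small $K$ we have $\dot E\le-|\dot z|^2/c$ and $E(0)\le\ell+\frac12$. So $x$ never leaves $\cD$, and $\dot z$ is square integrable. Since $\dot z$ is also uniformly continuous, it tends to zero. Hence the limit points of $x$ are critical, and $\Phi$ equals $E_\infty:=\lim E$ on them.

In the semialgebraic case, apply the nonsmooth \L{}ojasiewicz inequality~\cite[Thm.~3.1]{Bolte} near the compact limit set of $x$. There are $\theta\in[\frac12,1)$ and $C>0$ such that, for large $t$,
\[
  |\Phi(x)-E_\infty|^\theta\le C\min_{\nu\in N_x\cZ}|\nabla\Phi(x)+\nu|\le CL|\dot z| .
\]
Since $S\le c|\dot z|^2$, we get $(E-E_\infty)^\theta\le C'|\dot z|$ for large $t$. While $E>E_\infty$, the speed $|\dot z|$ is thus at most a constant multiple of $-\ddt(E-E_\infty)^{1-\theta}$. Once $E=E_\infty$, the solution is at rest. So its length is finite.
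\end{proof}

\subsection{Saddle Flows with Partial Anti-Windup}

Let $\cZ$ be convex. To minimize $\Phi$ on $\cZ$ under additional constraints $Ax\le b$, the scheme
\begin{equation}\label{eq:saddle}
  \dot z=-\nabla\Phi(x)-A^T\mu-\tfrac1K(z-x),\qquad\dot\mu=\Pi_{\R^s_{\ge0}}[Ax-b](\mu),\qquad x=P_\cZ(z),
\end{equation}
was proposed and simulated in~\cite[\S7]{HDT}. Only its primal part uses anti-windup, but the function $V_a$ still applies.

\begin{proposition}
Let $\Phi$ be strictly convex with locally Lipschitz gradient, and suppose that a KKT pair $(a,\mu^\star)$ exists. Then, for every $K>0$ and every solution of \eqref{eq:saddle}, $(x,\mu)$ converges to a KKT pair.
\end{proposition}

\begin{proof}
As in \eqref{eq:Vdot}, the function $U:=V_a(z)+\frac12|\mu-\mu^\star|^2$ satisfies $\dot U\le-\ip{\nabla\Phi(x)-\nabla\Phi(a)}{x-a}$. Hence $x$ and $\mu$ are bounded, and so are $z$ and $\dot z$. Barbalat's lemma and strict convexity give $x\to a$. The multipliers of the constraints that are inactive at $a$ therefore vanish after finite time, and $\dot\mu\to0$. The signal $q:=z-a+K(\nabla\Phi(a)+A^T\mu)$ satisfies
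\[
  K\dot q+q=x-a-K\big(\nabla\Phi(x)-\nabla\Phi(a)\big)+K^2A^T\dot\mu\to0,
\]
so $q\to0$. It follows that $-\nabla\Phi(a)-A^T\bar\mu\in N_a\cZ$ for every limit point $\bar\mu$ of $\mu$, and thus $(a,\bar\mu)$ is a KKT pair. With the choice $\mu^\star=\bar\mu$, the function $U$ decreases to zero.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have identified two settings in which a finite-gain anti-windup loop inherits the convergence of a PDS exactly, and in which the converse holds as well. Exponential stability transfers for large gains on any prox-regular set and in any Lipschitz metric. For monotone Euclidean dynamics on convex sets, convergence transfers for all gains. Outside these settings, an asymptotically stable equilibrium can be destabilized by every finite gain.

Some questions remain. The threshold $K^\star$ in Theorem~\ref{thm:exp} comes from Gronwall estimates and is likely to be conservative. Our proofs use the symmetry of $G$, so they do not cover general anti-windup gain matrices, which lead to oblique reflection. Finally, we have assumed a fixed set $\cZ$ and no direct feedthrough in the proportional path.

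\end{document}
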